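\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\lh}{lh}

\title{A short proof of the perfect set property in a singular Solovay-like model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\kappa$ be $\theta$-supercompact, with $\theta>\kappa$ inaccessible. Dimonte proved that the supercompact Prikry extension has an inner model $L(H)$ in which every subset of $\pre{\omega}{\kappa}$ has the $\kappa$-Perfect Set Property. We give a short and self-contained proof of this theorem. The known arguments rearrange the generic filter without changing the inner model. We replace this step, and the analysis of quotient forcings around it, with an elimination of quantifiers: every subset of $\pre{\omega}{\kappa}$ in $L(H)$ is defined, from parameters, by a quantifier-free infinitary formula of the ground model.
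\end{abstract}

Why are the sets of reals in Solovay's model regular? The answer in \cite{Solovay} has two parts. First, whether a real belongs to a definable set is decided in the small model generated by that real and the parameters of the definition. Second, generics for small forcings can be built at will, because only countably many dense sets have to be met. The first part is proved by factoring the Levy collapse and using its homogeneity.

At a singular cardinal $\kappa$ of countable cofinality, Cramer \cite{Cramer} derived from I0 that all the subsets of $V_{\kappa+1}$ in $L(V_{\kappa+1})$ have the $\kappa$-Perfect Set Property. Dimonte \cite[Theorem 4.7]{Dimonte} obtained the same property from a cardinal $\kappa$ that is $\theta$-supercompact for an inaccessible $\theta>\kappa$, by carrying out Solovay's plan in a model $L(H)$ studied by Kafkoulis \cite{Kafkoulis}. Here the first part is expensive. It takes dense sets of conditions on which restriction is a projection, the homogeneity of the quotients, and invariant names. Above all it takes Kafkoulis's theorem that a small generic found in $L(H)$ extends to a generic for the whole forcing with the same $H$ \cite[Propositions 3.1.7 and 3.1.8]{Kafkoulis}. Dimonte, Poveda and Thei \cite{DPT} later treated other forcings and weakened the hypothesis to ${<}\theta$-supercompactness. They keep this step, as their Constellation Lemma, and so do the sequels \cite{PT,ST}.

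We give a proof of Dimonte's theorem, for the same model and under the same hypothesis, that needs none of these tools. The point is that the first part of Solovay's answer follows from the second. To say that some $y\in H$ satisfies an absolute formula $\varphi(x,y)$ is to say that some condition of a small forcing forces $\varphi(\dot x,\dot y)$ and is consistent with $\dot x=x$. Since $L(H)$ contains enough small generics, this consistency is itself an absolute property of $x$. Quantifiers over $H$ can therefore be removed one at a time, and what remains is a Cantor scheme. Along the way we recover Kafkoulis's results that $H=\Pow(\kappa)\cap L(H)$ and that $L(H)\vDash\DC_\kappa$.

The ingredients are old, and our contribution is to combine them so that the generic never has to be rearranged. Lemma \ref{lem:definable} is folklore. Lemma \ref{lem:countable} is a form of \cite[Theorem 2.2.6]{Kafkoulis} and \cite[Proposition 4.4]{Dimonte}. Section \ref{sec:sigma} is Solovay's $\Sigma$-construction \cite[\S I.4]{Solovay} (see also \cite{Kanovei}), written as a formula. Quantifier-free infinitary formulas are $\infty$-Borel codes, and closing these under projection is a familiar theme of Woodin's work on $L(\mathbb{R})$ (see \cite{Chan} for background). The splitting argument and the tree of conditions in Theorem \ref{thm:main} follow \cite[Proposition 3.6 and Theorem 4.5]{Dimonte}. Beyond general forcing theory, the proof of Theorem \ref{thm:main} assumes only the three textbook facts in Proposition \ref{prop:basic}.

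\section{Preliminaries and notation}

\textbf{Forcing.} The ground model $V$ satisfies $\ZFC$, and ``generic'' means generic over $V$. Names for subsets of $\kappa$ are always nice names, so for each forcing they form a set. Letters such as $a$, $x$, $v$, $\dot x$ may stand for finite tuples. If $a$ is a tuple of subsets of $\kappa$ in a generic extension, then $V[a]$ is the least transitive model of $\ZFC$ that includes $V$ and contains $a$ \cite[Chapter 15]{Jech}. It is uniformly definable from $V$ and $a$, so ``$\dot x\notin V[\dot a]$'' is a statement of the forcing language.

\medskip

\textbf{$\kappa$-Polish spaces.} A space is $\kappa$-Polish if it is completely metrizable and of weight at most $\kappa$. The basic example is $\pre{\omega}{\kappa}$, with the product of the discrete topologies. We give $\pre{\kappa}{2}$ the bounded topology, whose basic open sets are determined by proper initial segments. A subset $A$ of a $\kappa$-Polish space $X$ has the \emph{$\kappa$-Perfect Set Property} ($\kappa$-PSP) if $|A|\leq\kappa$ or there is a topological embedding of $\pre{\kappa}{2}$ into $A$ whose range is closed in $X$. Using G\"odel's pairing function, we regard elements of $\pre{\omega}{\kappa}$ as subsets of $\kappa$.

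\medskip

\textbf{Infinitary formulas.} Variables range over subsets of $\kappa$. The \emph{formulas} are generated \emph{in $V$} from the atomic formulas ``$\xi\in v$'', for $\xi<\kappa$, by negation, by $\exists v$, and by the disjunction of any set of formulas whose free variables come from one finite list. The other connectives are abbreviations. A \emph{literal} is an atomic formula or the negation of one.

If $H\subseteq\Pow(\kappa)$ lies in an extension of $V$, then $H\vDash\varphi(x)$ means that $\varphi(x)$ holds when the quantifiers range over $H$. If $\varphi$ is quantifier-free we just write $\varphi(x)$. In this case the truth value is the same in all the transitive models that contain $\varphi$ and $x$.

\begin{lem}\label{lem:definable}
Let $H$ be a set in an extension of $V$, with $\kappa\subseteq H\subseteq\Pow(\kappa)$. For every $A\subseteq H^n$ in $L(H)$ there are a formula $\varphi$ and a tuple $a$ from $H$ such that $A=\{x\in H^n: H\vDash\varphi(a,x)\}$.
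\end{lem}
\begin{proof}
Since $H$ is transitive, we may take $L_0(H)=H$. We define sets $T_\alpha$ of terms, each term taking finitely many arguments from $H$. The set $T_0$ has one term, whose value at $x$ is $x$. The set $T_{\alpha+1}$ consists of $T_\alpha$ and, for each first-order $\in$-formula $\chi$ and $\tau_1,\dots,\tau_k\in T_\alpha$, a new term whose value at $(x_1,\dots,x_k)$ is
\[
\{u\in L_\alpha(H): L_\alpha(H)\vDash\chi(u,\tau_1(x_1),\dots,\tau_k(x_k))\}.
\]
At limits we take unions. The values of the terms in $T_\alpha$ are exactly the elements of $L_\alpha(H)$.

By recursion on $\alpha$, we translate each first-order $\chi$ and $\tau_1,\dots,\tau_k\in T_\alpha$ into a formula $\varphi$ such that, for all arguments,
\[
L_\alpha(H)\vDash\chi(\tau_1(x_1),\dots,\tau_k(x_k))\iff H\vDash\varphi(x_1,\dots,x_k).
\]
At each level it is enough to treat atomic $\chi$. Indeed, connectives are left alone, and $\exists u$ becomes $\bigvee_{\tau\in T_\alpha}\exists v_\tau$, where $v_\tau$ is a tuple of new variables for the arguments of $\tau$.

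At level $0$, translate $v=w$ as $\bigwedge_{\xi<\kappa}(\xi\in v\leftrightarrow\xi\in w)$, and $v\in w$ as
\[
\bigvee_{\xi<\kappa}\Big(\xi\in w\wedge\bigwedge_{\zeta<\xi}\zeta\in v\wedge\bigwedge_{\xi\leq\zeta<\kappa}\zeta\notin v\Big).
\]
At level $\alpha+1$, the value of each term $\tau$ is defined over $L_\alpha(H)$ by a first-order formula $\chi_\tau(u)$ whose parameters are given by terms of $T_\alpha$. (If $\tau\in T_\alpha$, take $u\in\tau$.) So $\tau=\tau'$ and $\tau\in\tau'$ say that $L_\alpha(H)$ satisfies, respectively,
\[
\forall u\,(\chi_\tau(u)\leftrightarrow\chi_{\tau'}(u))\qquad\text{and}\qquad\exists z\,(\chi_{\tau'}(z)\wedge\forall u\,(u\in z\leftrightarrow\chi_\tau(u))),
\]
and these have already been translated. At a limit level, use the translation from the first level that contains both terms.

The terms and the translations do not depend on $H$, so the recursion takes place in $V$. Finally, write $A=\tau(a)$ with $\tau\in T_\alpha$ and $\alpha$ a limit, and translate the statement that the tuple $x$ belongs to $\tau(a)$.
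\end{proof}

\section{Supercompact Prikry forcing, basic notions}

From now on $\theta>\kappa$ is inaccessible and $U$ is a normal fine measure on $\Pow_\kappa(\theta)$. For a cardinal $\gamma\in[\kappa,\theta]$, let $U_\gamma$ be the image of $U$ under $P\mapsto P\cap\gamma$. It is a normal fine measure on $\Pow_\kappa(\gamma)$.

\begin{defin}
Write $P\prec Q$ if $P\subseteq Q$ and $|P|<|Q\cap\kappa|$. A \emph{stem} is a finite $\prec$-increasing sequence from $\Pow_\kappa(\gamma)$. The conditions of $\PP_\gamma$ are the pairs $(s,A)$ such that $s$ is a stem, $A\in U_\gamma$, and $s^\frown\langle Q\rangle$ is a stem for all $Q\in A$. We put $(t,B)\leq(s,A)$ if $t$ end-extends $s$, the new entries of $t$ are in $A$, and $B\subseteq A$.
\end{defin}

\begin{prop}[{\cite{Magidor}; see \cite[\S1.4]{Gitik}}]\label{prop:basic}\leavevmode
\begin{enumerate}
\item If $A_s\in U_\gamma$ for each stem $s$, then $U_\gamma$ contains the diagonal intersection $\{Q: Q\in A_s\text{ whenever }s^\frown\langle Q\rangle\text{ is a stem}\}$.
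\item For every colouring of the stems in two colours there is an $A\in U_\gamma$ such that the colour of a stem with entries in $A$ depends only on its length.
\item $\PP_\gamma$ adds no bounded subsets of $\kappa$.
\end{enumerate}
\end{prop}

A $\prec$-increasing $\omega$-sequence $\pi$ of elements of $\Pow_\kappa(\gamma)^V$ determines the filter
\[
\mathcal{F}_\pi=\{(s,A)\in\PP_\gamma: s=\pi\rest\lh(s)\text{ and }\pi(i)\in A\text{ for all }i\geq\lh(s)\}.
\]
We recall Mathias's criterion \cite{Mathias}, with its usual proof.

\begin{prop}[Geometric condition]\label{prop:geometric}
If each $A\in U_\gamma$ contains $\pi(i)$ for all large $i$, then $\mathcal{F}_\pi$ is generic.
\end{prop}
\begin{proof}
Let $D\in V$ be dense open, and call a stem \emph{good} if it is the stem of a condition in $D$. In $V$, choose for each stem $s$ a condition $(s,A_s)$, in $D$ if $s$ is good. Shrink $A_s$ so that, for stems $t$ from $A_s$, whether $s^\frown t$ is good depends only on $\lh(t)$. Let $k$ be such that $\pi(i)$ is in the diagonal intersection of the $A_s$ for all $i\geq k$. Then $(\pi\rest m,A_{\pi\rest m})\in\mathcal{F}_\pi$ for all $m\geq k$. By density, $(\pi\rest k)^\frown t$ is good for some $t$ from $A_{\pi\rest k}$. Hence $\pi\rest m$ is good for $m=k+\lh(t)$, and $\mathcal{F}_\pi$ meets $D$.
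\end{proof}

Fix a generic $G\subseteq\PP_\theta$, and let $\sigma$ be the union of its stems. Henceforth $\gamma$ and $\delta$ range over the cardinals of $V$ in $[\kappa,\theta)$. By density, each $A\in U$ contains $\sigma(n)$ for all large $n$. So the sequence $\langle\sigma(n)\cap\gamma:n<\omega\rangle$ satisfies the geometric condition for $U_\gamma$. Its filter is the generic $G\down\gamma\subseteq\PP_\gamma$, the projection of $G$. The models $M_\gamma=V[G\down\gamma]$ increase with $\gamma$, and the model of \cite{Kafkoulis,Dimonte} is $L(H)$, where
\[
H=\bigcup_{\gamma}\big(\Pow(\kappa)\cap M_\gamma\big).
\]
Since $|\PP_\delta|<\theta$, the cardinal $\theta$ is inaccessible in $M_\delta$. By Proposition \ref{prop:basic}(3), $\kappa$ remains a strong limit cardinal. By fineness $\delta=\bigcup_n(\sigma(n)\cap\delta)$, so in $M_\delta$ we have $|\delta|=\kappa$ and $\kappa$ has cofinality $\omega$. Any set of hereditary size at most $\kappa$ in $M_\delta$ is coded by an element of $H$, and therefore belongs to $L(H)$.

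The next lemma says that countably many dense sets are enough for genericity. Note that $\gamma<|U_\gamma|<\theta$, where $|U_\gamma|$ is computed in $V$.

\begin{lem}\label{lem:countable}
If $\delta\geq|U_\gamma|$, then $M_\delta$ contains a sequence $\langle D_n:n<\omega\rangle$ of dense open subsets of $\PP_\gamma$, each in $V$, such that every descending sequence $\langle p_n:n<\omega\rangle$ with $p_n\in D_n$ generates a generic filter.
\end{lem}
\begin{proof}
In $V$, write $U_\gamma=\{A_i:i<\delta\}$. Let $B_n=\bigcap\{A_i:i\in\sigma(n)\cap\delta\}$. Then $B_n\in U_\gamma$ by $\kappa$-completeness, and each member of $U_\gamma$ includes $B_n$ for all large $n$. Put
\[
D_n=\{(s,A)\in\PP_\gamma:\lh(s)\geq n\text{ and }A\subseteq B_n\}.
\]
Given the $p_n$, let $\pi$ be the union of their stems. Each $p_n$ is in $\mathcal{F}_\pi$, so a tail of $\pi$ lies in $B_n$, and $\mathcal{F}_\pi$ is generic by Proposition \ref{prop:geometric}. If $(t,B)\in\mathcal{F}_\pi$, then $p_n\leq(t,B)$ as soon as $n\geq\lh(t)$ and $B_n\subseteq B$. So the $p_n$ generate $\mathcal{F}_\pi$.
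\end{proof}

\section{Supercompact Prikry forcing, values of names}\label{sec:sigma}

In this section $\dot x$ is a tuple of $\PP_\gamma$-names for subsets of $\kappa$. We write down a quantifier-free formula which says of $x$ that a condition $p$ is consistent with $\dot x=x$.

\begin{defin}
In $V$, define for $p\in\PP_\gamma$, by recursion on $\alpha\leq\theta$,
\[
\psi_{p,\alpha}(v)=\bigwedge\{\ell(v):\ell\text{ is a literal and }p\Vdash\ell(\dot x)\}\ \wedge\ \bigwedge_{\beta<\alpha}\ \bigwedge_{D}\ \bigvee_{q\in D,\ q\leq p}\psi_{q,\beta}(v),
\]
where $D$ ranges over the dense subsets of $\PP_\gamma$ in $V$. Let $\psi^{\dot x}_p=\psi_{p,\theta}$. For a tuple $x$ from $H$ of the same length as $\dot x$, let
\[
\Sigma(\dot x,x)=\{p\in\PP_\gamma:\psi^{\dot x}_p(x)\}.
\]
By absoluteness, $\Sigma(\dot x,x)\in V[x]$.
\end{defin}

\begin{lem}\label{lem:sigma}
Let $\Sigma=\Sigma(\dot x,x)$.
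\begin{enumerate}
\item If $g\subseteq\PP_\gamma$ is generic and $\dot x_g=x$, then $g\subseteq\Sigma$.
\item If $p\in\Sigma$ and $D\in V$ is dense, then $p$ has an extension in $\Sigma\cap D$.
\item If a generic $g$ is generated by elements of $\Sigma$, then $\dot x_g=x$.
\item If $p\in\Sigma$, $x\in M_\delta$ and $\delta\geq|U_\gamma|$, then there is a generic $g\in M_\delta$ with $p\in g$ and $\dot x_g=x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma_\alpha=\{p:\psi_{p,\alpha}(x)\}$.

(1) Each $p\in g$ forces only literals that are true of $x$, and has an extension in $g\cap D$ for every dense $D\in V$. So $g\subseteq\Sigma_\alpha$, by induction on $\alpha$.

(2) The $\Sigma_\alpha$ form a decreasing sequence in $V[x]$, where $\theta$ is a cardinal above $|\PP_\gamma|$. So $\Sigma_\alpha=\Sigma_{\alpha+1}$ for some $\alpha<\theta$. This means that $\Sigma_\alpha$ has the property in (2). By induction the sequence is then constant from $\alpha$ on, so $\Sigma=\Sigma_\alpha$.

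(3) A literal true of $\dot x_g$ is forced by an element of $\Sigma$, so it is true of $x$.

(4) Working in $M_\delta$, use (2) to choose $p\geq p_0\geq p_1\geq\cdots$ with $p_n\in\Sigma\cap D_n$. Apply Lemma \ref{lem:countable} and (3).
\end{proof}

\section{The main construction}

We can now eliminate quantifiers over $H$.

\begin{teo}\label{thm:qe}
There is a map $\varphi\mapsto\varphi^*$, definable in $V$, from formulas to quantifier-free formulas, such that for all tuples $x$ from $H$ we have $H\vDash\varphi(x)$ iff $\varphi^*(x)$.
\end{teo}
\begin{proof}
The map is defined by recursion. It fixes atomic formulas and commutes with negations and disjunctions. So we only have to treat $\exists w\,\varphi(v,w)$ with $\varphi$ quantifier-free. Let
\[
\varepsilon_\gamma(v)=\bigvee\{\psi^{\dot x}_p(v): p\in\PP_\gamma,\ \dot x,\dot y\text{ are $\PP_\gamma$-names, and }p\Vdash\varphi(\dot x,\dot y)\}.
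\]
We show that $H\vDash\exists w\,\varphi(x,w)$ iff $\bigvee_\gamma\varepsilon_\gamma(x)$.

Suppose that $\varphi(x,y)$ holds, with $x,y\in M_\gamma$. Take names $\dot x,\dot y$ for them and a $p\in G\down\gamma$ that forces $\varphi(\dot x,\dot y)$. By Lemma \ref{lem:sigma}(1), $\psi^{\dot x}_p(x)$ holds, and hence so does $\varepsilon_\gamma(x)$.

Conversely, suppose that $p,\dot x,\dot y$ witness $\varepsilon_\gamma(x)$. Take any $\delta\geq|U_\gamma|$ with $x\in M_\delta$. By Lemma \ref{lem:sigma}(4) there is a generic $g\in M_\delta$ with $p\in g$ and $\dot x_g=x$. Then $\varphi(x,\dot y_g)$ holds, and $\dot y_g\in\Pow(\kappa)\cap M_\delta\subseteq H$.
\end{proof}

\begin{cor}\label{cor:code}
Every $A\subseteq H^n$ in $L(H)$ has the form $\{x\in H^n:\varphi(a,x)\}$, with $\varphi$ quantifier-free and $a$ a tuple from $H$. Moreover, $\Pow(\kappa)\cap L(H)=H$.
\end{cor}
\begin{proof}
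The first statement combines Lemma \ref{lem:definable} and Theorem \ref{thm:qe}. If $z\subseteq\kappa$ is in $L(H)$, then $z\subseteq H$, so $z=\{\xi<\kappa:\varphi(a,\xi)\}$ for some such $\varphi$ and $a$. Hence $z\in V[a]$, and so $z\in H$.
\end{proof}

\begin{teo}[Dimonte]\label{thm:main}
In $L(H)$, every subset of $\pre{\omega}{\kappa}$ has the $\kappa$-PSP.
\end{teo}
\begin{proof}
Let $A\subseteq\pre{\omega}{\kappa}$ be in $L(H)$. By Corollary \ref{cor:code}, $A=\{x\in H:\varphi(a,x)\}$ with $\varphi$ quantifier-free.

Suppose first that $A\subseteq V[a]$. Take $\gamma$ with $a\in M_\gamma$. The set $(\pre{\omega}{\kappa})^{M_\gamma}$ includes $A$ and has size less than $\theta$ in $M_\gamma$, so some $M_\delta$ contains an enumeration of it of length $\kappa$. This enumeration is in $L(H)$, so $|A|\leq\kappa$ there.

Suppose instead that there is an $x\in A\setminus V[a]$. Take $\gamma$ with $a,x\in M_\gamma$, and $\PP_\gamma$-names $\dot a,\dot x$ for them, with $\dot x$ forced to be in $\pre{\omega}{\kappa}$. Take $p\in G\down\gamma$ such that
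\[
p\Vdash\varphi(\dot a,\dot x)\wedge\dot x\notin V[\dot a].
\]
Let $\Sigma=\Sigma(\dot a,a)\in V[a]$. By Lemma \ref{lem:sigma}(1), $p\in\Sigma$.

\medskip

\emph{Claim.} If $q\leq p$ is in $\Sigma$ and $\eta<\kappa$, then there is an $m<\omega$ such that the extensions of $q$ in $\Sigma$ force at least $\eta$ different values for $\dot x(m)$.

\smallskip

If not, the set $S=\{(m,\xi):\text{some $r\leq q$ in $\Sigma$ forces }\dot x(m)=\xi\}$ has size less than $\kappa$ in $V[a]$. Let $e\in V[a]$ be a bijection from an ordinal below $\kappa$ onto $S$. By Lemma \ref{lem:sigma}(4) there is a generic $g$ with $q\in g$ and $\dot a_g=a$. By Lemma \ref{lem:sigma}(1) we have $g\subseteq\Sigma$, so the graph of $\dot x_g$ is a subset of $S$. Its preimage under $e$ is a bounded subset of $\kappa$ in $V[g]$, and so it lies in $V$. Thus $\dot x_g\in V[a]$, although $p\in g$. This contradiction proves the Claim.

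\medskip

Fix $\delta\geq|U_\gamma|$ and work in $M_\delta$. Let the $D_n$ be as in Lemma \ref{lem:countable}, and let $0=\kappa_0<\kappa_1<\cdots$ be cofinal in $\kappa$. For $s\in\bigcup_n\pre{\kappa_n}{2}$ we choose $p_s\in\Sigma$ and $t_s\in\pre{<\omega}{\kappa}$ such that $p_s\Vdash t_s\subseteq\dot x$. Start with $p_\emptyset=p$ and $t_\emptyset=\emptyset$.

A given $s\in\pre{\kappa_n}{2}$ has fewer than $\kappa$ extensions $s'\in\pre{\kappa_{n+1}}{2}$. By the Claim there are an $m$ and conditions $q_{s'}\leq p_s$ in $\Sigma$ that force pairwise different values for $\dot x(m)$. Necessarily $m\geq\lh(t_s)$. By Lemma \ref{lem:sigma}(2), extend $q_{s'}$ to some $p_{s'}\in\Sigma\cap D_n$ that decides $\dot x\rest(m+1)$, and let $t_{s'}$ be the value decided. Thus
\begin{equation}\label{eq:scheme}
\text{the $t_{s'}$ are distinct proper extensions of $t_s$, all of the same length.}
\end{equation}

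The family of the $t_s$ has hereditary size $\kappa$ in $M_\delta$, so it belongs to $L(H)$. In $L(H)$, define $f:\pre{\kappa}{2}\to\pre{\omega}{\kappa}$ by
\[
f(y)=\bigcup_{n<\omega}t_{y\rest\kappa_n}.
\]
This makes sense because each $y\rest\kappa_n$ is in $V$. By \eqref{eq:scheme}, $t_s\subseteq f(y)$ iff $s\subseteq y$, and $\lh(t_{y\rest\kappa_n})\geq n$. So $f$ is a topological embedding. If $z$ is not in its range, there is a longest $s$ with $t_s\subseteq z$. Letting $l$ be the common length of the $t_{s'}$, the neighbourhood determined by $z\rest l$ misses the range. So the range is closed.

Finally, let $y\in\pre{\kappa}{2}$ be in $L(H)$. By Lemma \ref{lem:countable}, the conditions $p_{y\rest\kappa_{n+1}}$ generate a generic $g$. We have $\dot x_g=f(y)$ by construction, and $\dot a_g=a$ by Lemma \ref{lem:sigma}(3). Since $p\in g$, $\varphi(a,f(y))$ holds. As $f(y)\in H$ by Corollary \ref{cor:code}, we conclude that $f(y)\in A$.
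\end{proof}

The consistency statement in \cite{Dimonte} also includes $\DC_\kappa$. This says that if $Z$ is a set and $R$ relates each $s\in\pre{<\kappa}{Z}$ to some element of $Z$, then there is an $h:\kappa\to Z$ with $R(h\rest i,h(i))$ for all $i<\kappa$. It was not needed above, but it also follows from Theorem \ref{thm:qe}.

\begin{prop}[{\cite[Theorem 4.1.13]{Kafkoulis}}]\label{prop:dc}
$L(H)\vDash\DC_\kappa$.
\end{prop}
\begin{proof}
We first make the usual reduction to $Z=H$. In $L(H)$ there is a surjection $F:\lambda\times H\to Z$ for some ordinal $\lambda$. Decode a sequence $s$ from $H$ as the sequence $\hat s$ with $\hat s(i)=F(\alpha,s(i))$, where $\alpha$ is least such that $R(\hat s\rest i,F(\alpha,y))$ for some $y\in H$. It suffices to treat the relation that holds of $(s,y)$ when $R$ relates $\hat s$ to the last entry of the decoding of $s^\frown\langle y\rangle$.

So let $Z=H$, and code sequences canonically by subsets of $\kappa$. By Corollary \ref{cor:code}, $R(s,y)$ is equivalent to a quantifier-free $\varphi(a,s,y)$. Let the $\varepsilon_\delta$ be the formulas attached to $\exists y\,\varphi$ in the proof of Theorem \ref{thm:qe}. For each $\gamma$ there are fewer than $\theta$ pairs consisting of a condition of $\PP_\gamma$ and a tuple $\dot x$ of $\PP_\gamma$-names. So fewer than $\theta$ cardinals are forced, by some condition and for some $\dot x$, to be the least $\delta$ with $\varepsilon_\delta(\dot x)$. Define, in $V$, a cardinal $c(\gamma)<\theta$ above $\gamma$ and above $|U_\delta|$ for all these $\delta$. The proof of Theorem \ref{thm:qe} shows that if $a,s\in M_\gamma$, then $R(s,y)$ holds for some $y\in M_{c(\gamma)}$.

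In $V$, fix an increasing sequence $\langle\delta_i:i\leq\kappa\rangle$ below $\theta$ with $a\in M_{\delta_0}$ and $\delta_{i+1}\geq c(\delta_i)$, and well-order the names for these forcings. Let $h(i)$ be the value under $G\down\delta_{i+1}$ of the first $\PP_{\delta_{i+1}}$-name whose value $y$ satisfies $\varphi(a,h\rest i,y)$. The recursion below $i$ can be carried out in $M_{\delta_i}$. Hence $h\rest i\in M_{\delta_i}$, so $h(i)$ exists for $i<\kappa$. Likewise $h\in M_{\delta_\kappa}$, so $h\in L(H)$.
\end{proof}

\begin{cor}
If $\ZFC$ is consistent with a cardinal $\kappa$ that is $\theta$-supercompact for some inaccessible $\theta>\kappa$, then $\ZF$ is consistent with an uncountable cardinal $\kappa$ of cofinality $\omega$ such that $\DC_\kappa$ holds and every subset of $\pre{\omega}{\kappa}$ has the $\kappa$-PSP.
\end{cor}

As in \cite{Dimonte}, the result passes to the other $\kappa$-Polish spaces by two general facts from \cite{DMR}, valid in $\ZF+\DC_\kappa$ when $\kappa$ has cofinality $\omega$ and $2^{<\kappa}=\kappa$. Every $\kappa$-Polish space is the image of a closed subset of $\pre{\omega}{\kappa}$ under a continuous bijection. A subset of such a space has the $\kappa$-PSP if it contains a continuous injective image of $\pre{\kappa}{2}$ (see also \cite[\S2.3]{DPT}).

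\begin{cor}
In $L(H)$, every subset of every $\kappa$-Polish space has the $\kappa$-PSP.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the preimage of the set under such a bijection, and push either alternative forward.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chan} W.~Chan, \emph{An introduction to combinatorics of determinacy}, arXiv:1906.04344.

\bibitem{Cramer} S.~Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$}, J. Math. Log. 15 (2015).

\bibitem{Dimonte} V.~Dimonte, \emph{A Solovay-like model for singular generalized descriptive set theory}, arXiv preprint, June 2022.

\bibitem{DMR} V.~Dimonte and L.~Motto Ros, \emph{Generalized descriptive set theory at singular cardinals of countable cofinality}, arXiv:2511.16188.

\bibitem{DPT} V.~Dimonte, A.~Poveda and S.~Thei, \emph{The Baire and perfect set properties at singulars cardinals}, arXiv:2408.05973.

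\bibitem{Gitik} M.~Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kafkoulis} G.~Kafkoulis, \emph{The consistency strength of an infinitary Ramsey property}, J. Symbolic Logic 59 (1994), 1158--1195.

\bibitem{Kanovei} V.~Kanovei, \emph{A generalization of Solovay's $\Sigma$-construction}, arXiv:1402.0961.

\bibitem{Magidor} M.~Magidor, \emph{On the singular cardinals problem I}, Israel J. Math. 28 (1977), 1--31.

\bibitem{Mathias} A.~R.~D.~Mathias, \emph{On sequences generic in the sense of Prikry}, J. Austral. Math. Soc. 15 (1973), 409--414.

\bibitem{PT} A.~Poveda and S.~Thei, \emph{Combinatorics in higher Solovay models}, arXiv:2509.18991.

\bibitem{Solovay} R.~M.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

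\bibitem{ST} C.~Straffelini and S.~Thei, \emph{Higher Solovay models}, arXiv:2507.19129.

\end{thebibliography}

\end{document}
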